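\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\hh}{\mathfrak h}
\newcommand{\hb}{\overline{\mathfrak h}}
\newcommand{\vv}{\mathfrak v}
\newcommand{\mm}{\mathfrak m}
\newcommand{\RR}{\mathfrak R}
\newcommand{\ol}{\overline}
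\DeclareMathOperator{\rank}{rank}

\title{Lattice cohomology of curve singularities under flat deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32S05, 32S30; Secondary 14H20, 14B07}

\begin{document}

\begin{abstract}
\'Agoston and N\'emethi proved that a flat deformation of isolated curve
singularities induces a map of graded roots and a morphism of the lattice
cohomology modules $\HH^0$. We give a short proof, which takes place in the
original cubical complexes. The deformation determines an increasing map of
lattices, and its multilinear interpolation respects all the sublevel spaces
of the weights.

The same argument provides morphisms on every $\HH^q$. We also show that they
are $\Z_2$-equivariant for $\delta$-constant deformations of Gorenstein curves.
This confirms two conjectures of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

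\subsection{}
In this note we give a short proof of the deformation theorem for the lattice
cohomology of curves. To a complex isolated (that is, reduced) curve
singularity $(C,o)$ with $r$ branches, \'Agoston and N\'emethi \cite{AN} attach
a weight function on $\Z_{\geq0}^r$, built from the Hilbert function of the
valuations of the branches. It determines a tower of cubical spaces
$S_n\subset\R_{\geq0}^r$, $n\in\Z$. The cohomology groups of these spaces form
the graded $\Z[U]$-modules $\HH^q(C,o)$, and their connected components form
the graded root $\RR(C,o)$. The model for this construction is N\'emethi's
theory for normal surface singularities \cite{N08}.

\subsection{}
Let $\{(C_t,o)\}_{t\in(\C,0)}$ be a flat deformation. For plane curves with
irreducible central fibre, Gorsky and N\'emethi \cite[\S4.5]{GN} compared the
Hilbert functions and the lattice complexes of the fibres through the linear
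map $\ell\mapsto\sum_i\ell_i$.

Arbitrary deformations were treated in \cite[\S\S5--6]{AN}, for $\HH^0$ and the
graded root. That proof glues a second CW complex from an arrangement of linear
subspaces, shows by quasifibrations that its sublevel spaces are homotopy
equivalent to the $S_n$, and then follows its vertices and edges along the
deformation. The case $q\geq1$ is left there as a conjecture.

Later, deformations were considered in \cite[\S7.3]{N23}, assuming either that
the central fibre is irreducible, or that the family is a $\delta$-constant
family of plane curves with a constant number of branches. In the recent work
of N\'emethi and Schefler \cite[\S1.1]{NS} the general functoriality is still
described as conjectural.

\subsection{}
Our main statement is the following (Theorem \ref{th:main} below).

\begin{mainthm}
A flat deformation $\{(C_t,o)\}_{t\in(\C,0)}$ of isolated curve singularities
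induces, for small $t\neq0$, explicit degree zero morphisms of graded
$\Z[U]$-modules $\HH^q(C_0,o)\to\HH^q(C_t,o)$ for all $q\geq0$, and a degree
zero map of graded roots $\RR(C_t,o)\to\RR(C_0,o)$.
\end{mainthm}

On $\HH^0$ and on the roots these are the maps of \cite{AN}, see Remark
\ref{rem:same}.

The proof rests on one observation. The weight is a difference $\hh-\hb$ of two
increasing functions. Hence on a rectangle of any size, with extreme corners
$a\leq b$, it is at most $\hh(b)-\hb(a)$; on a unit cube this bound is
attained. The deformation gives an increasing map $\phi$ of lattices which does
not raise $\hh$ and does not lower $\hb$. Thus a cube with corners $a\leq b$
can be sent \emph{anywhere} in the rectangle with corners
$\phi(a)\leq\phi(b)$ without raising its weight. Rectangles are convex, so it
suffices to interpolate $\phi$. No second complex and no homotopy equivalence
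is needed.

Two ingredients come from \cite{AN}, and both are proved here. One is the
formula for the weight of a cube, which is used in \cite[\S3.1]{AN} to compute
the Euler characteristic. The other is the idea of specializing the valuation
ideals and applying the semicontinuity of intersection multiplicities
\cite[\S6.4]{AN}, cf.\ also \cite{GN}. The new step is to use the
specialization as an increasing map on the whole lattice, and to interpolate it
(Proposition \ref{prop:ext}).

The proof of the theorem ends in \ref{ss:map}. Beyond the definitions it uses
only the textbook facts listed in \ref{ss:fibres}. In section \ref{s:gor} the
same method proves the equivariance conjecture of \cite[\S6.4]{AN}.

\section{Preliminary. The lattice cohomology of a curve}

\subsection{Valuations and Hilbert functions}
Let $\cO$ be the local algebra of an isolated curve singularity $(C,o)$, let
$\ol\cO=\bigoplus_{i=1}^r\C\{\tau_i\}$ be its normalization, and set
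$\delta=\dim\ol\cO/\cO$. For $g\in\ol\cO$, the orders of its $r$ components
form a vector $\vv(g)$. We order $\R^r$ coordinatewise, denote its standard
basis by $\{E_i\}_i$, and write $E_I=\sum_{i\in I}E_i$ and
$|\ell|=\sum_i\ell_i$. `Increasing' always means order preserving.

For $\ell\in\Z_{\geq0}^r$ set $\ol\cF(\ell)=\{g\in\ol\cO:\vv(g)\geq\ell\}$,
$\cF(\ell)=\cO\cap\ol\cF(\ell)$, and
\[
 \hh(\ell)=\dim\cO/\cF(\ell),\qquad
 \hb(\ell)=\dim\ol\cO/(\cO+\ol\cF(\ell)).
\]
Both functions are increasing, and
\begin{equation}\label{eq:sum}
 \hh(\ell)+\hb(\ell)=\dim\ol\cO/\ol\cF(\ell)=|\ell|.
\end{equation}
Moreover, every $g\in\cO$ satisfies
\begin{equation}\label{eq:col}
 \dim\cO/g\cO=|\vv(g)|.
\end{equation}
Indeed, if $g$ vanishes on a branch, then both sides are infinite. Otherwise,
the codimension of $g\cO$ in $\ol\cO$ is $\delta+\dim\cO/g\cO$ when computed
through $\cO$, and $|\vv(g)|+\delta$ when computed through $g\ol\cO$.

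\subsection{The weights, the cohomology and the root}
For lattice points $0\leq a\leq b$ consider the \emph{rectangle}
$R(a,b)=\{x\in\R^r:a\leq x\leq b\}$. It is a \emph{cube} if $b=a+E_I$ for some
$I\subset\{1,\ldots,r\}$. The weight of a lattice point is
\[
 w(\ell)=2\hh(\ell)-|\ell|=\hh(\ell)-\hb(\ell),
\]
and the weight of a cube is the largest weight of its vertices. Let
$S_n\subset\R_{\geq0}^r$ be the union of the cubes of weight at most $n$.

\begin{defn}[\cite{AN}]\label{def:H}
The \emph{lattice cohomology} is $\HH^q(C,o)=\bigoplus_nH^q(S_n,\Z)$. The $n$-th
summand has degree $2n$, and $U$ acts by restriction from $S_{n+1}$ to $S_n$.
The \emph{graded root} $\RR(C,o)$ has a vertex of degree $n$ for each connected
component of $S_n$, and an edge joins it to the component of $S_{n+1}$ which
contains it.
\end{defn}

For the equivalent definition by a cochain complex see \cite{N08}.

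\section{Combinatorial functoriality}

\subsection{The weights on a rectangle}
We start with the bound mentioned in the introduction.

\begin{lem}\label{lem:rect}
Let $0\leq a\leq b$ be lattice points.
\begin{enumerate}
\item[(a)] If $\hh(b)-\hb(a)\leq n$, then $R(a,b)\subset S_n$.
\item[(b)] If $R(a,b)$ is a cube, then its weight equals $\hh(b)-\hb(a)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Every lattice point $\ell\in R(a,b)$ has
$w(\ell)=\hh(\ell)-\hb(\ell)\leq\hh(b)-\hb(a)$, and $R(a,b)$ is a union of
cubes.

(b) Write $b=a+E_I$. We need a vertex at which this bound is attained. Let
$\lambda_i\colon\cF(a)\to\C$ be the coefficient of $\tau_i^{a_i}$. For
$J\subset I$, the common kernel of the forms $\{\lambda_i\}_{i\in J}$ is
$\cF(a+E_J)$. Choose $J$ so that these forms are a basis of the span of
$\{\lambda_i\}_{i\in I}$. Then $\hh(a+E_J)=\hh(b)=\hh(a)+|J|$. By \eqref{eq:sum}
we get $\hb(a+E_J)=\hb(a)$, hence $w(a+E_J)=\hh(b)-\hb(a)$.
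\end{proof}

\subsection{Increasing maps and their interpolation}
Let $(C',o)$ be a second isolated curve singularity. We mark its invariants by
primes.

\begin{prop}\label{prop:ext}
Let $\phi\colon\Z_{\geq0}^r\to\Z_{\geq0}^{r'}$ be an increasing map such that
\begin{equation}\label{eq:hyp}
 \hh'(\phi(\ell))\leq\hh(\ell)\quad\text{and}\quad
 \hb{}'(\phi(\ell))\geq\hb(\ell)\qquad\text{for all }\ell.
\end{equation}
Then its multilinear interpolation
\begin{equation}\label{eq:Phi}
 \Phi\colon\R_{\geq0}^r\to\R_{\geq0}^{r'},\qquad
 \Phi(x)=\sum_{\ell\in\Z_{\geq0}^r}\phi(\ell)\,
 \prod_{i=1}^r\max\{0,\,1-|x_i-\ell_i|\},
\end{equation}
is continuous and sends $S_n$ into $S'_n$ for every $n$. In particular, it
induces degree zero morphisms of graded $\Z[U]$-modules
$\HH^q(C',o)\to\HH^q(C,o)$, $q\geq0$, and a degree zero map of graded roots
$\RR(C,o)\to\RR(C',o)$.
\end{prop}

\begin{proof}
The sum is locally finite, so $\Phi$ is continuous. Let $R(a,b)$ be a cube of
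weight at most $n$. For $x\in R(a,b)$, the point $\Phi(x)$ is a convex
combination of the values of $\phi$ at the vertices of this cube. Since $\phi$
is increasing, $\Phi(x)\in R(\phi(a),\phi(b))$. By \eqref{eq:hyp} and Lemma
\ref{lem:rect}(b),
\[
 \hh'(\phi(b))-\hb{}'(\phi(a))\leq\hh(b)-\hb(a)\leq n.
\]
Hence $\Phi(x)\in S'_n$ by Lemma \ref{lem:rect}(a).

The maps $S_n\to S'_n$ are restrictions of a single map, so they commute with
the inclusions of the two towers. Taking $H^q$ and $\pi_0$ gives the last
statement.
\end{proof}

\section{Flat deformations. The proof of the theorem}

\subsection{The nearby fibres and their valuation ideals}\label{ss:fibres}
We represent the deformation by a closed complex subspace $X\subset B\times D$,
where $B\subset\C^N$ is a ball around $o$ and $D$ is a disc around $0$ with
coordinate $t$. The projection $X\to D$ is flat, and its fibres $C_t$ are
reduced curves through $o$. The invariants of $(C_t,o)$ get the index $t$, and
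$g_t$ is the restriction of a function $g$ to $C_t$. We shrink $D$ whenever
convenient, and write $D^*=D\setminus\{0\}$.

We use the following standard facts, see \cite{GR,GLS}.
\begin{enumerate}
\item[(i)] $X$ is a reduced surface, smooth at the smooth points of the fibres.
Its normalization $\nu\colon\ol X\to X$ is finite, and it is an isomorphism over
the smooth locus. Locally there is a non-zero-divisor $u$ with
$u\cdot\nu_*\cO_{\ol X}\subset\cO_X$.
\item[(ii)] A normal surface has isolated singularities, and the ideal sheaf of
an effective Weil divisor on it is coherent. Direct images of coherent sheaves
by finite maps are coherent.
\item[(iii)] For a coherent sheaf on $D$, the dimension of the fibre at a small
$t\neq0$ equals the rank. The dimension of the fibre at $0$ is at least the
rank, with equality if the sheaf is torsion free.
\end{enumerate}

First we number the branches of the nearby fibres. The set
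$Z=\nu^{-1}(\{o\}\times D)$ is finite over $D$. Hence we may assume that over
$D^*$ it is an unramified covering, contained in the smooth locus of $\ol X$.
After a base change $t\mapsto t^m$, which does not alter the fibres, this
covering is trivial. Let $Z_1,\ldots,Z_r$ be the closures of its sheets. At
each point of $Z_i$ over $D^*$ there are local coordinates $(t,\tau_i)$ with
$Z_i=\{\tau_i=0\}$. By (i), the $r$ smooth germs obtained by fixing $t\neq0$
form the normalization of $(C_t,o)$. So all these curves have the same lattice
$\Z^r$. The lattice of $(C_0,o)$ is denoted by $\Z^{r_0}$.

Set $A=\cO_{X,(o,0)}$, so that $\cO_0=A/tA$. For $\ell\in\Z_{\geq0}^r$ define
the ideals
\[
 I(\ell)=\{g\in A:\ \vv_t(g_t)\geq\ell\ \text{ for all small }t\neq0\},\qquad
 I_0(\ell)=\{g_0:\ g\in I(\ell)\}\subset\cO_0.
\]

\begin{lem}\label{lem:flat}
If $D$ is small enough, then $\hh_t(\ell)=\dim\cO_0/I_0(\ell)$ for all
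$t\in D^*$ and all $\ell$.
\end{lem}

\begin{proof}
Fix $\ell$, and let $\cJ\subset\cO_{\ol X}$ be the ideal sheaf of the divisor
$\sum_i\ell_iZ_i$. Let $\cM\subset\cN$ be the direct images on $D$ of
$\cO_X/(\cO_X\cap\nu_*\cJ)$ and of $\cO_{\ol X}/\cJ$. They are coherent by (ii).
They are torsion free, because a non-zero function of $t$ has order zero along
each $Z_i$. The stalk of $\cM$ at $0$ is $A/I(\ell)$, so
$\rank\cM=\dim\cO_0/I_0(\ell)$ by (iii).

At $t\neq0$ the fibre of $\cN$ is $\ol\cO_t/\ol\cF_t(\ell)$, hence the fibre of
$\cN/\cM$ is $\ol\cO_t/(\cO_t+\ol\cF_t(\ell))$. By (iii), for small $t\neq0$ we
get $\hb_t(\ell)=|\ell|-\rank\cM$, that is, $\hh_t(\ell)=\rank\cM$.

It remains to see that one disc serves all $\ell$. Take $u\in A$ as in (i), and
let $k_i$ be its order along $Z_i$. For small $t\neq0$ we have $\vv_t(u_t)=k$,
so $\ol\cF_t(k)=u_t\ol\cO_t\subset\cO_t$ and
$\hb_t(\ell)=\hb_t(\min\{\ell,k\})$. Thus $\hh_t$ is determined by its finitely
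many values on $R(0,k)$. Hence the whole function $\hh_t$ is independent of $t$
on a small punctured disc.
\end{proof}

\subsection{The map of lattices}\label{ss:map}
Since $I_0(\ell)$ has finite codimension, it is not contained in the ideal of
any branch of $(C_0,o)$. Therefore the coordinatewise minimum
\begin{equation}\label{eq:phi}
 \phi(\ell)=\min\{\vv_0(g_0):\ g\in I(\ell)\}\in\Z_{\geq0}^{r_0}
\end{equation}
is finite. It is attained by a single $g$, since the vector space $I(\ell)$ is
not a finite union of proper subspaces.

\begin{thm}\label{th:main}
Let $\{(C_t,o)\}_{t\in(\C,0)}$ be a flat deformation of isolated curve
singularities, and let $t\neq0$ be small. Then the interpolation \eqref{eq:Phi}
of the map \eqref{eq:phi} sends $S_{n,t}$ into $S_{n,0}$ for every $n$. It
induces degree zero morphisms of graded $\Z[U]$-modules
$\HH^q(C_0,o)\to\HH^q(C_t,o)$ for all $q\geq0$, and a degree zero map of graded
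roots $\RR(C_t,o)\to\RR(C_0,o)$.
\end{thm}

\begin{proof}
We check the hypotheses of Proposition \ref{prop:ext}. If $a\leq b$, then
$I(b)\subset I(a)$, so $\phi$ is increasing. By definition
$I_0(\ell)\subset\cF_0(\phi(\ell))$, so Lemma \ref{lem:flat} gives
\begin{equation}\label{eq:first}
 \hh_0(\phi(\ell))\leq\hh_t(\ell).
\end{equation}

Next we show that $|\phi(\ell)|\geq|\ell|$; we may assume $\ell\neq0$. Choose
$g\in I(\ell)$ with $\vv_0(g_0)=\phi(\ell)$. The fibre over $0$ of the germ
$Y=\{g=0\}\subset X$ is supported at one point, so a representative of $Y$ is
finite over a small disc. Apply (iii) to the direct image of $\cO_Y$. Its fibre
at $0$ is $\cO_0/(g_0)$, and its fibre at a small $s\neq0$ has $\cO_s/(g_s)$ as
a direct summand. With \eqref{eq:col} this gives
\[
 |\phi(\ell)|=\dim\cO_0/(g_0)\geq\dim\cO_s/(g_s)=|\vv_s(g_s)|\geq|\ell|.
\]
Subtracting \eqref{eq:first} and using \eqref{eq:sum}, we obtain
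\begin{equation}\label{eq:second}
 \hb_0(\phi(\ell))\geq\hb_t(\ell).
\end{equation}
Hence Proposition \ref{prop:ext} applies.
\end{proof}

\begin{rem}\label{rem:same}
Let us compare $\phi$ with the map of \cite[\S6.4]{AN}. Let
$\widetilde\cF_t(\ell)$ be the preimage of $\cF_t(\ell)$ in $\cO_{\C^N,o}$. That
map is defined on the semigroup $\vv_t(\cO_t)\cap\Z^r$, and it sends $\ell$ to
the $\vv_0$-value of a generic element of $\lim_{t\to0}\widetilde\cF_t(\ell)$,
the limit being taken in a Grassmannian.

Let $\mm$ be the maximal ideal of $\cO_{\C^N,o}$ and let $d\geq\max_i\ell_i$.
The natural map $\cO_D\otimes_\C(\cO_{\C^N,o}/\mm^d)\to\cM$ is a surjection of
vector bundles, so its kernel is a subbundle. For $t\neq0$ the fibre of $\cM$
maps onto $\cO_t/\cF_t(\ell)$, and they have the same dimension. Hence the
fibre of the kernel is $\widetilde\cF_t(\ell)/\mm^d$, while at $0$ it is the
preimage of $I_0(\ell)$. So this preimage is the limit, and the two maps agree
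on the semigroup. As the limit can be taken along a radius of the original
disc, $\phi$ does not depend on the base change made in \ref{ss:fibres}.

Every component of $S_{n,t}$ contains a semigroup element. Indeed, if $\ell$ has
the least weight in the component, then $\cF_t(\ell+E_i)\neq\cF_t(\ell)$ for all
$i$, so a generic element of $\cF_t(\ell)$ has value $\ell$. Consequently, on the
roots and on $\HH^0$, Theorem \ref{th:main} gives exactly the maps of \cite{AN}.
For $q\geq1$ it gives the extension conjectured at the end of that paper. (The
conjecture is phrased there for the homotopy equivalent sublevel spaces of the
second complex.)
\end{rem}

\begin{ex}
The morphism on $\HH^1$ can be non-zero even when the number of branches jumps.
Consider the family $(x^2-t^2y^4+y^5)(y^2-t^2x^4+x^5)=0$. For $t\neq0$ there are
four branches, with $\vv_t(x)=(2,2,1,1)$ and $\vv_t(y)=(1,1,2,2)$. For $t=0$
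there are two, with $\vv_0(x)=(5,2)$ and $\vv_0(y)=(2,5)$. The table lists the
vertices of a closed edge path, with $1111$ standing for $(1,1,1,1)$, etc. The
ideals do not depend on $t$, so they equal their limits.
\[
\begin{array}{c|cccccccc}
 \ell&1111&2111&2211&2221&2222&2122&1122&1121\\ \hline
 \widetilde\cF_t(\ell)&\mm&(x,y^2)&(x,y^2)&\mm^2&\mm^2&\mm^2&(x^2,y)&(x^2,y)\\
 w_t(\ell)&-2&-1&-2&-1&-2&-1&-2&-1\\
 \phi(\ell)&(2,2)&(4,2)&(4,2)&(4,4)&(4,4)&(4,4)&(2,4)&(2,4)
\end{array}
\]
The path lies in $S_{-1,t}$, and its image winds once around $(3,3)$. This point
is not in $S_{-1,0}$, because $\cF_0(3,3)=\mm^2\cO_0$ and so its weight is $0$.
Hence $H^1(S_{-1,0},\Z)\to H^1(S_{-1,t},\Z)$ is non-zero.
\end{ex}

\section{Complements. The conductor and the Gorenstein symmetry}\label{s:gor}

\subsection{The conductor rectangle}\label{ss:cond}
The \emph{conductor} $c$ of $(C,o)$ is the smallest lattice point with
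$\ol\cF(c)\subset\cO$. Thus $\hb(\ell)=\delta$ if and only if $\ell\geq c$, and
$\hb(\min\{\ell,c\})=\hb(\ell)$ for every $\ell$.

If $x$ lies in a cube $R(a,b)\subset S_n$, then the segment from $x$ to
$\min\{x,c\}$ lies in $R(\min\{a,c\},b)$, which is contained in $S_n$ by Lemma
\ref{lem:rect}. Hence $S_n\cap R(0,c)$ is a deformation retract of $S_n$, and it
can replace $S_n$ in Definition \ref{def:H}, cf.\ \cite[\S4.2]{AN}.

\begin{rem}
The counting argument of \cite[\S3.1]{AN} now gives the other principal result
of that paper, namely that the Euler characteristic of $\HH^*(C,o)$ is $\delta$.
By definition this number is $-m+\sum_{n\geq m}(\chi(S_n)-1)$, where $m=\min w$.
Since $\chi(R(0,c))=1$, the term $\chi(S_n)-1$ is the sum of
$(-1)^{\dim\square+1}$ over the cubes $\square\subset R(0,c)$ of weight greater
than $n$. So the Euler characteristic equals
\[
 \sum_{\square\subset R(0,c)}(-1)^{\dim\square+1}w(\square)
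 =\sum_{0\leq a\leq a+E_I\leq c}(-1)^{|I|}\bigl(\hb(a)-\hh(a+E_I)\bigr).
\]
The $\hb$-terms with a fixed $a\neq c$ cancel, and so do the $\hh$-terms with a
fixed $a+E_I\neq0$. What remains is $\hb(c)-\hh(0)=\delta$.
\end{rem}

\subsection{Gorenstein curves. The $\delta$-constant case}
For a Gorenstein curve one has the duality of Campillo, Delgado and Kiyek
\cite{CDK}:
\begin{equation}\label{eq:gor}
 \hh(c-\ell)=\delta-\hb(\ell)\qquad(0\leq\ell\leq c).
\end{equation}
It implies $\hh(c)=\delta$, $|c|=2\delta$ and $w(c-\ell)=w(\ell)$. So the
involution $x\mapsto c-x$ acts on each $S_n\cap R(0,c)$, hence on $\HH^*(C,o)$
and on $\RR(C,o)$. For graded roots, the next statement was conjectured in
\cite[\S6.4]{AN}.

\begin{thm}
In Theorem \ref{th:main} assume that the curves are Gorenstein and that
$\delta(C_t,o)=\delta(C_0,o)$. Then the map of graded roots and all the
morphisms $\HH^q(C_0,o)\to\HH^q(C_t,o)$ are $\Z_2$-equivariant.
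\end{thm}

\begin{proof}
Let $\delta$ be the common delta invariant, and let $c_t$ and $c_0$ be the two
conductors. By \eqref{eq:second} we have $\hb_0(\phi(c_t))=\delta$, so
$\phi(c_t)\geq c_0$. By \eqref{eq:sum} and \eqref{eq:first},
$|\phi(c_t)|\leq\hh_t(c_t)+\delta=2\delta=|c_0|$. Therefore $\phi(c_t)=c_0$, and
$\Phi$ maps $R(0,c_t)$ into $R(0,c_0)$.

Set $\Psi(x)=c_0-\Phi(c_t-x)$. It suffices to show that $\Phi$ and $\Psi$ are
homotopic as maps $S_{n,t}\cap R(0,c_t)\to S_{n,0}\cap R(0,c_0)$. For a lattice
point $0\leq\ell\leq c_t$, the inclusion $I(\ell)\,I(c_t-\ell)\subset I(c_t)$
gives $\phi(\ell)+\phi(c_t-\ell)\geq c_0$, that is, $\Psi(\ell)\leq\phi(\ell)$.
Moreover, by \eqref{eq:gor} and \eqref{eq:first},
\[
 \hb_0(\Psi(\ell))=\delta-\hh_0(\phi(c_t-\ell))
 \geq\delta-\hh_t(c_t-\ell)=\hb_t(\ell).
\]
Let $R(a,b)\subset R(0,c_t)$ be a cube of weight at most $n$. Its images under
$\Phi$ and $\Psi$ lie in $R(\phi(a),\phi(b))$ and $R(\Psi(a),\Psi(b))$
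respectively, hence both lie in $R(\Psi(a),\phi(b))$. Since
\[
 \hh_0(\phi(b))-\hb_0(\Psi(a))\leq\hh_t(b)-\hb_t(a)\leq n,
\]
this rectangle is contained in $S_{n,0}\cap R(0,c_0)$ by Lemma \ref{lem:rect}.
So $(1-s)\Phi+s\Psi$, $0\leq s\leq1$, is the required homotopy.
\end{proof}

\end{document}
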